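\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ONH}{\mathit{ONH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title{A short proof that the odd Rickard complex is invertible}
\author{Claude}
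\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Kleshchev, and independently Ebert, Lauda and Vera, proved that the odd Rickard complex induces an equivalence of bounded homotopy categories on every integrable Karoubian 2-representation of the odd $\fsl_2$ 2-category. We give a short proof that stays inside the 2-category. It rests on one Gaussian elimination and one Koszul complex. It uses no odd symmetric functions, Grassmannians, cyclotomic quotients or basis theorems.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Brundan and Kleshchev \cite{BK}. Chuang and Rouquier \cite{CR} showed that a complex of functors going back to Rickard is a derived equivalence on every $\fsl_2$-categorification, and deduced Brou\'e's Abelian Defect Group Conjecture for symmetric groups. Rouquier \cite{Rou} extended their equivalence to homotopy categories of additive 2-representations. For the double covers of symmetric groups, the relevant object is the odd $\fsl_2$ 2-category $\UU(\fsl_2)$. It was built by Ellis and Lauda \cite{EL} from the odd nil-Hecke algebras of \cite{EKL,KKT}, and given its present form by Brundan and Ellis \cite{BE2}. The following theorem was proved in \cite{BK} and, independently, by Ebert, Lauda and Vera \cite{ELV}. Both papers combine it with work of Kleshchev and Livesey \cite{KL} to obtain Brou\'e's conjecture for the double covers.

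\begin{maintheorem}
Let $\cV$ be an integrable graded Karoubian 2-representation of $\UU(\fsl_2)$. For each $k\in\Z$, the odd Rickard complex
\[
\Theta_k=\big(\cdots\to Q^dE^{(k+d)}F^{(d)}1_{-k}\to Q^{d-1}E^{(k+d-1)}F^{(d-1)}1_{-k}\to\cdots\big)
\]
induces a graded superequivalence $K^b(\cV_{-k})\to K^b(\cV_k)$.
\end{maintheorem}

The Euler characteristic $\sum_d(-q)^dE^{(k+d)}F^{(d)}1_{-k}$ of $\Theta_k$ is the usual formula for the simple reflection. So the $\Theta_k$ together give an auto-equivalence of $K^b(\cV)$ categorifying that reflection.

The two existing proofs follow the plan of \cite{CR,Rou}. One constructs an explicit model for the universal categorification of each simple module, computes the homology of $\Theta_k$ in the model, and transfers the result to $\cV$. In \cite{BK} the model consists of odd Grassmannian bimodules, and the computation needs the odd Pieri and Littlewood--Richardson rules. In \cite{ELV}, which follows Vera \cite{V}, it consists of modules over deformed odd cyclotomic nil-Hecke algebras. The recent analog for the nil-Brauer category \cite{BSW} also begins with such a model.

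We use no model. Instead, we place $\Theta_k$ in a family of complexes $C_m$ with terms $E^{(m+b)}F^{(b)}1_{-k}$, so that $\Theta_k=C_k$ up to a shift. For $m\le k$, a Gaussian elimination shows that $FC_m$ is homotopy equivalent to a sum of $k-m+1$ copies of $C_{m-1}$ (Theorem~\ref{elim}). It follows that $F^{(n)}\Theta_k\simeq C_{k-n}$. Now the dual of $\Theta_k$ has terms $E^{(j)}F^{(k+j)}$. Hence, for $k\geq0$, its composite with $\Theta_k$ reduces to a double complex with terms
\[
E^{(j)}E^{(b-j)}F^{(b)}1_{-k}\qquad(0\le j\le b).
\]
For fixed $b>0$ these form an exact Koszul complex, so only the identity survives (Lemma~\ref{ff}). A left-right symmetry and a lowest weight argument show that this left inverse is two-sided. The only result about $\UU(\fsl_2)$ that we quote is the second adjunction from \cite{BE2}, which the earlier proofs use too. The signs in the intermediate identities never have to be computed.

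Several ingredients have even precedents. The complexes $C_m$ are odd versions of the \emph{shifted Rickard complexes}. The even form of the equivalence $F^{(n)}\Theta_k\simeq C_{k-n}$ goes back to Cautis \cite{Ca}; see Hogancamp, Rose and Wedrich \cite[Prop.~2.31]{HRW}, and also \cite[Prop.~3.6]{W}. This is the earlier work closest to our argument. Lemma~\ref{commute} is an odd version of a special case of the Sto\v{s}i\'c formula in \cite{KLMS}. The Koszul complex is familiar in the even case, and we prove its exactness by the standard device of a basis adapted to a family of subspaces. Vera \cite{V} proved invertibility at the level of the even 2-category, by way of its simple 2-representations. What we believe to be new is the deduction of invertibility from the shifted complexes and the Koszul complex, together with a proof of Theorem~\ref{elim} that works in the odd case.

\medskip
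\noindent\emph{General conventions.}
We work over a field of characteristic different from $2$, and use the language of graded 2-supercategories from \cite{BE1}. The degree and parity shifts are $Q$ and $\Pi$, and a \emph{shift} of $X$ means some $Q^d\Pi^pX$. The space $\Hom(X,Y)$ is the sum of its homogeneous components of all degrees and parities. Differentials are even of degree $0$. For bounded complexes, $\Hom^\bullet$ is the usual Hom complex, its $H^0$ is the morphism space in $K^b$, and $\simeq$ denotes homotopy equivalence.

The symbol $\pm$ stands for a sign that depends only on the indices, weights and parities in the formula. An equation $V=\bigoplus_if_iV_i$, for linear maps $f_i$, means that $(v_i)\mapsto\sum_if_iv_i$ is a bijection $\bigoplus_iV_i\to V$.

\section{Odd nil-Hecke algebras}

The algebra $\ONH_n$ has odd generators $x_1,\dots,x_n$ of degree $2$ and $\tau_1,\dots,\tau_{n-1}$ of degree $-2$. Its relations are
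\begin{equation}\label{onh}
\tau_i^2=0,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad x_i\tau_i+\tau_ix_{i+1}=1=\tau_ix_i+x_{i+1}\tau_i,
\end{equation}
and generators on disjoint strands anticommute. Here $x_i$ is on strand $i$, and $\tau_i$ is on strands $i$ and $i+1$. The relations are preserved by the \emph{reflection} $x_i\mapsto x_{n+1-i}$, $\tau_i\mapsto\tau_{n-i}$. They are also preserved by the anti-automorphism fixing the generators, so everything below has a version for right modules. The first two lemmas can be extracted from \cite{EKL}, but direct proofs are short.

A reduced word for $w\in S_n$ gives an element $\tau_w$, well defined up to sign. The product $\tau_w\tau_{w'}$ is $\pm\tau_{ww'}$ if the lengths add, and is zero otherwise. Let $w_0$ be the longest element, and put
\[
\omega_n:=\tau_{w_0},\qquad D_n:=\tau_{n-1}\cdots\tau_2\tau_1\quad(D_1:=1).
\]
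Then $\omega_n=\pm D_n\omega'$, where $\omega'$ is the copy of $\omega_{n-1}$ on strands $2,\dots,n$. Also
\begin{equation}\label{tauD}
\tau_iD_n=\pm D_n\tau_{i+1}\quad(1\le i\le n-2),\qquad\tau_{n-1}D_n=0.
\end{equation}

Let $V$ be an $\ONH_n$-module. Write $V^{[n]}$ for the joint kernel of $\tau_1,\dots,\tau_{n-1}$, and $V'$ for the joint kernel of $\tau_2,\dots,\tau_{n-1}$. Then $x_1V'\subseteq V'$, and $D_nV'\subseteq V^{[n]}$ by \eqref{tauD}. For $n\ge2$ we have
\begin{equation}\label{rec}
D_nx_1v=\pm x_nD_nv\pm D_{n-1}v\qquad(v\in V').
\end{equation}
For $n=2$ this is a defining relation. For $n>2$, multiply the identity for $n-1$ by $\tau_{n-1}$, and use $\tau_{n-1}x_{n-1}=1-x_n\tau_{n-1}$ and $\tau_{n-1}D_{n-2}v=\pm D_{n-2}\tau_{n-1}v=0$.

\begin{lemma}\label{nh}
Let $n\geq1$.
\begin{enumerate}
\item On $V^{[n]}$, the element $D_nx_1^r$ acts as $0$ if $r<n-1$, and as $\pm1$ if $r=n-1$.
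\item $V'=\bigoplus_{r=0}^{n-1}x_1^rV^{[n]}$.
\item $V=\bigoplus_\kappa x^\kappa V^{[n]}$, summing over the monomials $x^\kappa=x_1^{\kappa_1}\cdots x_n^{\kappa_n}$ with $0\le\kappa_i<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$.

(1) We have $D_nV^{[n]}=0$. Now apply \eqref{rec} to $x_1^rv$ and use induction on $n$ and $r$.

(2) Consider the map $V'\to(V^{[n]})^{\oplus n}$, $v\mapsto(D_nx_1^jv)_{0\le j<n}$. If it kills $v$, then \eqref{rec} gives $D_{n-1}x_1^jv=0$ for $j<n-1$. So the map is injective, by induction on $n$. By (1), its composite with $(v_r)\mapsto\sum_rx_1^rv_r$ is a triangular matrix with entries $\pm1$ on the antidiagonal. Hence both maps are bijective.

(3) The reflection of (2) for $\ONH_i$ says that $V^{[i-1]}=\bigoplus_{r<i}x_i^rV^{[i]}$. Apply this for $i=2,\dots,n$.
\end{proof}

Put $\xi_n:=\pm x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. By Lemma~\ref{nh}(1) and the factorization $\omega_n=\pm D_n\omega'$, the sign can be chosen so that $e_n:=\omega_n\xi_n$ acts as $1$ on $V^{[n]}$ for every $V$. As $\omega_nV\subseteq V^{[n]}$, the element $e_n$ is an idempotent, even of degree $0$, and $e_nV=\omega_nV=V^{[n]}$.

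\begin{lemma}\label{free}
We have $V=\bigoplus_{w\in S_n}\tau_w\xi_nV^{[n]}$. Consequently, $\ker\tau_i=\im\tau_i$ is the sum of the summands with $s_iw<w$, and $\ker\omega_n=\sum_i\im\tau_i$.
\end{lemma}

\begin{proof}
Let $V_l$ be the joint kernel of the $\tau_w$ with $\ell(w)>l$. The map $v\mapsto(\tau_wv)_{\ell(w)=l}$ embeds $V_l/V_{l-1}$ in a sum of copies of $V^{[n]}$. For $w,w'$ of length $l$, we have $\tau_{w^{-1}w_0}V\subseteq V_l$ and $\tau_{w'}\tau_{w^{-1}w_0}=\pm\delta_{w,w'}\omega_n$. Therefore $V_l=V_{l-1}\oplus\bigoplus_{\ell(w)=l}\tau_{w^{-1}w_0}\xi_nV^{[n]}$, and the lemma follows.
\end{proof}

\begin{corollary}\label{koszul}
Let $n\ge1$. For $0\le j\le n$, put
\[
I_j:=\bigcap_{i<j}\ker\tau_i,\qquad J_j:=\sum_{i>j}\im\tau_i,\qquad K_j:=I_j/(I_j\cap J_j).
\]
The inclusions $I_j\subseteq I_{j-1}$ induce an exact sequence $0\to K_n\to\cdots\to K_0\to0$.
\end{corollary}

\begin{proof}
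By Lemma~\ref{free}, the sequence is a direct sum of sequences indexed by $w\in S_n$. Let $S=\{i\mid s_iw<w\}$. The summand $\tau_w\xi_nV^{[n]}$ survives in $K_j$ exactly when $\{1,\dots,j-1\}\subseteq S\subseteq\{1,\dots,j\}$. If $S=\{1,\dots,t\}$ for some $0\le t<n$, it survives in $K_{t+1}$ and $K_t$ only, and the map between these two copies is the identity. Otherwise it survives nowhere.
\end{proof}

\section{The odd 2-category $\UU(\fsl_2)$}

We write $\circ$ for vertical composition, and $PfP'$ for a 2-morphism $f$ with identity strands added on either side. Strands are numbered from the left. Homogeneous 2-morphisms on disjoint strands commute up to sign, and they commute exactly if one of them is even. When $f$ acts on $v\in\Hom(X,-)$ by post-composition, we write $fv$ and omit the identity strands.

\begin{definition}[{\cite{BE2}}]
The graded 2-supercategory $\UU=\UU(\fsl_2)$ has objects $\lambda\in\Z$, called weights, and generating 1-morphisms $E1_\lambda:\lambda\to\lambda+2$ and $F1_\lambda:\lambda\to\lambda-2$. It has odd generating 2-morphisms $x:E\Rightarrow E$ and $\tau:E^2\Rightarrow E^2$, of degrees $2$ and $-2$. It has even generating 2-morphisms $\eta:1_\lambda\Rightarrow FE1_\lambda$ and $\eps:EF1_\lambda\Rightarrow1_\lambda$, of degrees $1+\lambda$ and $1-\lambda$. There are three families of relations.

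First, $x_i:=E^{i-1}xE^{n-i}$ and $\tau_i:=E^{i-1}\tau E^{n-i-1}$ satisfy \eqref{onh}, so that $\ONH_n$ acts on $E^n$. Second, the \emph{zigzag relations} $(F\eps)\circ(\eta F)=1$ and $(\eps E)\circ(E\eta)=1$ hold. Third, put
\[
\sigma:=(FE\eps)\circ(F\tau F)\circ(\eta EF),\qquad\eps_s:=\eps\circ(x^sF),\qquad\eta_s:=(Fx^s)\circ\eta.
\]
The \emph{inversion relation} adjoins two-sided inverses to the matrices
\begin{align}
(\sigma,\eps_0,\dots,\eps_{\lambda-1})^T&:EF1_\lambda\Rightarrow FE1_\lambda\oplus1_\lambda^{\oplus\lambda}&&(\lambda\ge0),\label{inv1}\\
(\sigma,\eta_0,\dots,\eta_{-\lambda-1})&:EF1_\lambda\oplus1_\lambda^{\oplus(-\lambda)}\Rightarrow FE1_\lambda&&(\lambda\le0).\label{inv2}
\end{align}
\end{definition}

Thus, for either sign of $\lambda$, the maps $\sigma$ and $\eps_s$ $(0\le s<\lambda)$ are jointly injective on $\Hom(X,-)$, and the maps $\sigma$ and $\eta_s$ $(0\le s<-\lambda)$ are jointly surjective. The zigzag relations give
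\begin{equation}\label{pitch}
(\sigma E)\circ(E\eta)=(F\tau)\circ(\eta E),\qquad(\eps E)\circ(E\sigma)=(E\eps)\circ(\tau F).
\end{equation}
Define $y\in\End(F)$ and $\bar\tau\in\End(F^2)$ to be the mates of $x$ and $-\tau$, so that
\begin{equation}\label{mates}
\eps\circ(Ey)=\eps\circ(xF),\qquad\eps\circ(E\eps F)\circ(E^2\bar\tau)=-\eps\circ(E\eps F)\circ(\tau F^2).
\end{equation}
Taking mates reverses the order of the strands, and reverses products with a sign for each pair of odd factors. Hence the elements $y_i,\bar\tau_i\in\End(F^n)$ also satisfy \eqref{onh}, and $\ONH_n$ acts on $F^n$.

\begin{lemma}\label{mirror}
There is an involution $\rho$ of $\UU$ that fixes objects, degrees and parities, preserves vertical composition, and satisfies $\rho(PfP')=\rho(P')\rho(f)\rho(P)$. It fixes $\eta$ and $\eps$, and interchanges $E1_\lambda$ with $1_\lambda F$, $x$ with $y$, and $\tau$ with $\bar\tau$.
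\end{lemma}

\begin{proof}
The super interchange law is symmetric under reversal of the strands, so it suffices to check the defining relations. The relations \eqref{onh} go to their reflections for $y_i,\bar\tau_i$, and the two zigzag relations are interchanged. By \eqref{mates} and the zigzag relations, $\sigma$ goes to $(\eps FE)\circ(E\bar\tau E)\circ(EF\eta)=-\sigma$, while $\eps_s$ and $\eta_s$ go to $\pm\eps_s$ and $\pm\eta_s$. So \eqref{inv1} and \eqref{inv2} go to invertible matrices. Applying $\rho$ to \eqref{mates} gives $\rho(y)=x$ and $\rho(\bar\tau)=\tau$.
\end{proof}

The leftward cap $\eps':FE1_\lambda\Rightarrow1_\lambda$ of \cite{BE2} is, up to a sign, the following homogeneous 2-morphism. For $\lambda<0$, it is the last entry of the inverse of \eqref{inv2}. For $\lambda\geq0$, it is $\eps_\lambda\circ\sigma'$, where $\sigma'$ is the first entry of the inverse of \eqref{inv1}. Multiplying these matrices by their inverses gives
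\begin{align}
\eps'\circ\sigma&=0,\qquad\eps'\circ\eta_r=\delta_{r,-\lambda-1}\quad(0\le r<-\lambda)&&\text{if }\lambda<0,\label{cap1}\\
\eps'\circ\sigma&=\eps_\lambda+\textstyle\sum_{0\le s<\lambda}z_s\circ\eps_s\quad\text{for some }z_s\in\End(1_\lambda)&&\text{if }\lambda\geq0.\label{cap2}
\end{align}

\begin{theorem}[{\cite[Prop.~6.2]{BE2}}]\label{second}
There are homogeneous 2-morphisms $\eta':1_\lambda\Rightarrow EF1_\lambda$ such that $(E\eps')\circ(\eta'E)=\pm1$ and $(\eps'F)\circ(F\eta')=\pm1$.
\end{theorem}

In particular, $f\mapsto(\eps'Z)\circ(Ff)$ is a bijection $\Hom(X,EZ)\to\Hom(FX,Z)$.

The \emph{graded super Karoubi envelope} is formed by adjoining shifts, finite direct sums, and images of even idempotents of degree $0$; see \cite[Sec.~6]{BE1}. In the envelope of $\UU$, let $E^{[n]}$ and $F^{[n]}$ be the images of $e_n$ on $E^n$ and $F^n$. They are zero for $n<0$. We identify
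\[
\Hom(X,PE^{[n]}P')=\Hom(X,PE^nP')^{[n]},
\]
and likewise for $F^{[n]}$. Thus $E^{[n]}$ and $F^{[n]}$ are the joint kernels of the crossings, and do not depend on the idempotent chosen to split them off. The divided powers of \cite{BK} are $E^{(n)}=Q^{\binom n2}E^{[n]}$ and $F^{(n)}=Q^{\binom n2}F^{[n]}$. By Lemma~\ref{nh}(3), $E^n$ is a sum of $n!$ shifts of $E^{[n]}$, and similarly for $F^n$.

\begin{definition}
A \emph{graded 2-representation} $\cV$ is a strict graded 2-superfunctor $\lambda\mapsto\cV_\lambda$ from $\UU$ to graded supercategories. It is \emph{Karoubian} if each $\cV_\lambda$ has shifts, finite direct sums, and images of even idempotents of degree $0$. It is \emph{integrable} if each object is killed by $E^n$ and $F^n$ for some $n$.
\end{definition}

From now on, fix $L\geq0$. Let $\fA=\fA_L$ be the graded super Karoubi envelope of the quotient of $\UU$ in which $1_\lambda=0$ for $|\lambda|>L$. Until Theorem~\ref{main}, all 1-morphisms and complexes lie in $\fA$. The involution $\rho$ induces an anti-equivalence of $\fA$ that interchanges $E^{[n]}$ and $F^{[n]}$. A row or column of homogeneous maps becomes even of degree $0$ after its summands are shifted, and we usually leave such shifts implicit.

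\section{Commuting $F$ past a divided power}

For $f\in\End(EP)$, put
\[
\langle f\rangle:=(Ff)\circ(\eta P):P\Rightarrow FEP,\qquad\tr(f):=(\eps'P)\circ\langle f\rangle\in\End(P).
\]
For homogeneous $g\in\End(P)$, we have $\langle f\circ(Eg)\rangle=\langle f\rangle\circ g$ and $\tr((Eg)\circ f)=\pm g\circ\tr(f)$.

Fix $a\geq0$ and $\lambda\in\Z$, and set $N:=1-a-\lambda$. For $i,j\geq0$, define
\begin{align*}
\alpha&:=(FE^a\eps)\circ(\langle D_{a+1}\rangle F)&&:E^{[a]}F1_\lambda\Rightarrow FE^{[a]}1_\lambda,\\
\beta_i&:=\langle D_ax_1^i\rangle&&:E^{[a-1]}1_\lambda\Rightarrow FE^{[a]}1_\lambda,\\
\gamma_j&:=(\eps'E^{a-1})\circ(Fx_1^j)&&:FE^{[a]}1_\lambda\Rightarrow E^{[a-1]}1_\lambda.
\end{align*}
The formulas make sense on ordinary powers of $E$. They restrict as shown, because \eqref{tauD} gives $\tau_t\alpha=\pm\alpha\tau_t$ and $D_aV'\subseteq V^{[a]}$, while $\tau_t\gamma_j=\pm\gamma_j\tau_{t+1}$. If $a=0$, then $\alpha=1$, and $\beta_i$ and $\gamma_j$ are zero.

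\begin{lemma}\label{pairing}
The composite $\gamma_j\circ\beta_i$ is $0$ if $i+j<N-1$, and is $\pm1$ if $i+j=N-1$. Moreover, $\gamma_j\circ\alpha=0$ if $j<N$.
\end{lemma}

\begin{proof}
We may assume that $a\geq1$. We have $\gamma_j\circ\beta_i=\tr(x_1^jD_ax_1^i)$, so for $a=1$ the first claim is \eqref{cap1}. Let $a\ge2$, and let $\mu=\lambda+2(a-1)$ be the weight to the left of $E^{a-1}$. Call an endomorphism of $1_\mu E$ \emph{monic of order $t$} if it equals $\pm x^t+\sum_{0\le s<t}(z_sE)\circ x^s$ with $z_s\in\End(1_\mu)$. For $t<0$, this means that it is zero.

By \eqref{pitch}, $\tr(\tau)=((\eps'\circ\sigma)E)\circ(E\eta)$. By \eqref{cap1} and \eqref{cap2}, this is monic of order $\mu$. Sliding dots with \eqref{onh} gives $x_1^j\tau_1x_1^i=\pm x_2^i\tau_1x_2^j+\sum_{r+s=i+j-1}\pm x_1^rx_2^s$, so
\[
\tr(x_1^j\tau_1x_1^i)=\pm x^i\circ\tr(\tau)\circ x^j+\sum_{r+s=i+j-1}\pm\big((\eps'\circ\eta_r)E\big)\circ x^s.
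\]
This is monic of order $i+j+\mu$. Indeed, if $\mu\geq0$, the first term supplies the leading power. If $\mu<0$, the first term vanishes and \eqref{cap1} applies to the sum. Finally,
\[
\tr(x_1^jD_ax_1^i)=\pm D_{a-1}\circ\big(\tr(x_1^j\tau_1x_1^i)E^{a-2}\big).
\]
By Lemma~\ref{nh}(1), on $E^{[a-1]}$ this is $0$ if $i+j+\mu<a-2$, and is $\pm1$ if $i+j+\mu=a-2$. As $a-2-\mu=N-1$, the first claim follows.

For the second, note that $\gamma_j\circ\alpha=(E^{a-1}\eps)\circ(\tr(x_1^jD_{a+1})F)$. Apply the first claim with $(a+1,\lambda-2,0)$ in place of $(a,\lambda,i)$, which replaces $N$ by $N+1$.
\end{proof}

\begin{lemma}\label{commute}
If $N\ge0$, the following is an isomorphism:
\[
(\alpha,\beta_0,\dots,\beta_{N-1}):E^{[a]}F1_\lambda\oplus(E^{[a-1]}1_\lambda)^{\oplus N}\Rightarrow FE^{[a]}1_\lambda.
\]
\end{lemma}

\begin{proof}
We may assume that $a\geq1$. We show that the map is bijective on $\Hom(X,-)$ for every $X$. For $1\le j\le a$, put $\sigma_j:=E^{j-1}\sigma E^{a-j}$. The weight to the right of this crossing is $\lambda_j:=\lambda+2(a-j)$. Repeated use of \eqref{pitch} gives $\sigma_1\circ\cdots\circ\sigma_a=\pm\alpha$, as well as
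\begin{align}
\sigma_1\circ\cdots\circ\sigma_{j-1}\circ(E^{j-1}\eta_iE^{a-j})&=\pm\langle x_j^i\tau_{j-1}\cdots\tau_1\rangle,\label{p1}\\
(E^{j-1}\eps_sE^{a-j})\circ\sigma_{j+1}\circ\cdots\circ\sigma_a&=\pm(E^{a-1}\eps)\circ(\tau_{a-1}\cdots\tau_jx_j^sF).\label{p2}
\end{align}

\emph{Surjectivity.} Every element of $\Hom(X,FE^{[a]}1_\lambda)$ is $\omega_au$ for some $u\in\Hom(X,FE^a1_\lambda)$. Apply the inversion relation at positions $j=1,\dots,a$ in turn, and use \eqref{p1}. This gives
\[
u=\alpha u'+\sum_{j=1}^a\ \sum_{0\le i<-\lambda_j}\langle x_j^i\tau_{j-1}\cdots\tau_1\rangle u_{j,i}.
\]
The term $\omega_a\alpha u'=\pm\alpha\omega_au'$ lies in the image of our map. For the other terms, move the $\tau$'s to the left, where $\omega_a$ kills them. This writes $\omega_ax_j^i\tau_{j-1}\cdots\tau_1$ as $\omega_a$ times a combination of monomials of total exponent
\[
i-j+1\le-\lambda-2a+j\le N-1.
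\]
Such a monomial is $x_1^rg$, with $r<N$ and $g$ a monomial in $x_2,\dots,x_a$. We have $\omega_ax_1^rg=\pm D_ax_1^r\omega'g$. Hence $\langle\omega_ax_1^rg\rangle$ factors through $\beta_r:E^{[a-1]}\Rightarrow FE^{[a]}$.

\emph{Injectivity.} Suppose that $\alpha v+\sum_{i<N}\beta_iv_i=0$. Applying $\gamma_0,\gamma_1,\dots$ in turn, Lemma~\ref{pairing} gives $v_{N-1}=0$, $v_{N-2}=0$, and so on. Hence $\sigma_1\cdots\sigma_av=0$.

Suppose inductively that $w:=\sigma_{j+1}\cdots\sigma_av$ is killed by $\sigma_j$. By \eqref{p2} and Lemma~\ref{nh}(1), applied to strands $j,\dots,a$, the vector $w$ is also killed by $E^{j-1}\eps_sE^{a-j}$ for $s<a-j$. Since $\lambda_j=(a-j)+(1-j-N)\le a-j$, the inversion relation forces $w=0$. The case $j=a$ gives $v=0$.
\end{proof}

The following consequence is proved by the usual lowest weight argument.

\begin{corollary}\label{faithful}
Let $Y$ be a bounded complex of 1-morphisms with target $n\geq0$. If $F^nY\simeq0$, then $Y\simeq0$.
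\end{corollary}

\begin{proof}
By \eqref{inv1}, a complex with positive target is contractible as soon as $F$ sends it to a contractible complex. Suppose that $Y\not\simeq0$, and take $r<n$ maximal with $M:=F^rY\not\simeq0$. Then $FM\simeq0$, so the target $\lambda=n-2r$ of $M$ is not positive. Put $a:=1-\lambda$. Lemma~\ref{commute} with $N=0$ gives $FE^{[a]}M\cong E^{[a]}FM\simeq0$. The target of $E^{[a]}M$ is $2-\lambda>0$, so $E^{[a]}M\simeq0$. As $a=2r-n+1\le r$, we get $E^rM\simeq0$. But in the homotopy category, $\Hom(E^rM,Y)\cong\End(M)\neq0$ by adjunction.
\end{proof}

\section{Shifted Rickard complexes}

Fix $k\in\Z$. For $m\in\Z$, let $C_m$ be the bounded complex with
\[
Q^{b(k+b)}E^{[m+b]}F^{[b]}1_{-k}
\]
in cohomological degree $-b$. Its differential $\partial$ is the restriction of the cap $E^{a-1}\eps F^{b-1}$ to $E^{[a]}F^{[b]}$, where $a=m+b$. The power of $Q$ makes $\partial$ of degree $0$, and is suppressed below.

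To see that $\partial^2=0$, let $a,b\ge2$. An element of $\Hom(X,E^{[a]}F^{[b]})$ has the form $\tau_{a-1}u$ with $u\in\Hom(X,E^aF^{[b]})$. By \eqref{mates}, $\tau_{a-1}$ slides over the two caps and becomes $-\bar\tau_1$, which kills $u$.

The \emph{odd Rickard complex} is $\Theta_k:=Q^{\binom k2}C_k$. Its term in degree $-d$ is $Q^dE^{(k+d)}F^{(d)}1_{-k}$, and its differential is inclusion followed by the cap, exactly as in \cite{BK}.

The inclusions $E^{[a]}\Rightarrow EE^{[a-1]}$, taken to be zero for $a=0$, define a chain map $\iota:C_m\to EC_{m-1}$. So the maps $\gamma_j$ assemble into homogeneous chain maps
\[
\gamma_j=(\eps'C_{m-1})\circ(Fx^jC_{m-1})\circ(F\iota):FC_m\to C_{m-1}.
\]

\begin{theorem}\label{elim}
Let $m\le k$ and $p:=k-m+1$. Then $\gamma:=(\gamma_0,\dots,\gamma_{p-1})^T:FC_m\to C_{m-1}^{\oplus p}$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
The complexes are bounded, so it suffices to show that $\Hom(X,\gamma)$ is a quasi-isomorphism for every 1-morphism $X$. Let $b\geq b_0:=\max(0,-m)$ and $a=m+b$. Put
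\[
T_b:=\Hom(X,FE^{[a]}F^{[b]}),\quad A_b:=\Hom(X,E^{[a]}FF^{[b]}),\quad B_b:=\Hom(X,E^{[a-1]}F^{[b]}),
\]
all with source weight $-k$. The map to be studied is $\gamma:T_b\to B_b^{\oplus p}$. Apply Lemma~\ref{commute} with $\lambda=-k-2b$, so that $N=b+p$, and apply Lemma~\ref{nh}(2) to $F^{b+1}$. We obtain
\begin{equation}\label{decomp}
T_b=\alpha A_b\oplus\bigoplus_{i<b+p}\beta_iB_b,\qquad A_b=\bigoplus_{i\le b}y_1^iB_{b+1}.
\end{equation}

We claim that
\begin{equation}\label{dbeta}
\partial\beta_iv\in\pm\alpha y_1^iv+\sum_{r<i}\beta_rB_b\qquad(v\in B_{b+1}).
\end{equation}
By definition, $\beta_iv=D_{a+1}x_1^i\,\eta v$, and $\eta v$ is killed by $\tau_2,\dots,\tau_a$. On such vectors, iterating \eqref{rec} gives
\[
D_{a+1}x_1^i=\pm x_{a+1}^iD_{a+1}+\sum_{r<i}\pm D_ax_1^rx_{a+1}^{i-1-r},
\]
where the sum is absent if $a=0$. Now apply $\partial$, which joins the last strand of $E^{a+1}$ to the first strand of $F^{b+1}$. In the first term, the dots slide over the cap and become $\pm y_1^i$. What remains of that term is the definition of $\alpha$. In the $r$th term of the sum, the cap commutes with $D_ax_1^r$ and with $\eta$. So this term is $\pm\beta_r$ applied to $(E^{a-1}\eps F^b)x_a^{i-1-r}v$, which lies in $B_b$. This proves \eqref{dbeta}.

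Put $U_b:=\bigoplus_{i<b}\beta_iB_b$, and note that $U_{b_0}=0$. By \eqref{decomp} and \eqref{dbeta}, $\partial$ maps $U_{b+1}$ bijectively onto the quotient $T_b/\bigoplus_{i<b+p}\beta_iB_b\cong A_b$. Therefore
\[
T_b=\partial U_{b+1}\oplus U_b\oplus\bigoplus_{b\le i<b+p}\beta_iB_b,
\]
and the first two summands form an acyclic subcomplex. By Lemma~\ref{pairing}, $\gamma$ kills $U_b$. Being a chain map, it also kills $\partial U_{b+1}$. By the same lemma, it is given on the last summand by a triangular $p\times p$ matrix with entries $\pm1$ on the antidiagonal. Thus $\Hom(X,\gamma)$ is surjective with acyclic kernel.
\end{proof}

For a 1-morphism $Z$, define a chain map
\[
\iota^*:\Hom^\bullet(C_{m-1},Z)\to\Hom^\bullet(C_m,EZ),\qquad f\mapsto(Ef)\circ\iota.
\]
The image of $(\iota^*)^n$ is killed by $\tau_1,\dots,\tau_{n-1}$, since these commute with $f$ up to sign and kill $E^{[a]}$ for $a\geq n$.

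\begin{corollary}\label{thick}
For $n\geq0$, the map $(\iota^*)^n:\Hom^\bullet(C_{k-n},Z)\to\Hom^\bullet(C_k,E^{[n]}Z)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Write $H(C,Z)$ for the cohomology of $\Hom^\bullet(C,Z)$. Theorem~\ref{second} gives an isomorphism $\Hom^\bullet(FC_m,Z)\cong\Hom^\bullet(C_m,EZ)$, under which $f\circ\gamma_j$ corresponds to $\pm x^j\iota^*f$. So Theorem~\ref{elim} implies that
\[
H(C_m,EZ)=\bigoplus_{j\le k-m}x^j\iota^*H(C_{m-1},Z)\qquad(m\le k).
\]
Apply this with $(k-i+1,E^{n-i}Z)$ in place of $(m,Z)$, for $i=1,\dots,n$. The result is
\[
H(C_k,E^nZ)=\bigoplus_\kappa x^\kappa(\iota^*)^nH(C_{k-n},Z),
\]
summing over $0\le\kappa_i<i$. On the other hand, Lemma~\ref{nh}(3) gives $H(C_k,E^nZ)=\bigoplus_\kappa x^\kappa H(C_k,E^{[n]}Z)$. Hence the direct sum of $n!$ copies of $(\iota^*)^n$ is bijective on cohomology.
\end{proof}

\section{Invertibility of the odd Rickard complex}

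\begin{lemma}\label{ff}
Let $k\geq0$, and let $Y:-k\to-k$ be a 1-morphism. Then $g\mapsto\Theta_kg$ is a quasi-isomorphism $\Hom(1_{-k},Y)\to\Hom^\bullet(\Theta_k,\Theta_kY)$.
\end{lemma}

\begin{proof}
For $j,b\geq0$, put
\[
G_{j,b}:=\Hom(E^{[b-j]}F^{[b]},F^{[j]}Y),\qquad\tilde G_{j,b}:=\Hom(E^{[k+b]}F^{[b]},E^{[k+j]}F^{[j]}Y).
\]
Only finitely many of these are nonzero. The $\tilde G_{j,b}$ form a double complex with total complex $\Hom^\bullet(\Theta_k,\Theta_kY)$. For fixed $j$, the $G_{j,b}$ form the complex $\Hom^\bullet(C_{-j},F^{[j]}Y)$. We connect these complexes by the chain maps
\[
\delta:G_{j,b}\to G_{j-1,b},\qquad f\mapsto(\eps F^{j-1}Y)\circ\iota^*f.
\]

Fix $b\geq1$. We claim that $(G_{\bullet,b},\delta)$ is the exact sequence of Corollary~\ref{koszul} for the right $\ONH_b$-module $V:=\Hom(E^bF^{[b]},Y)$. By adjunction, the maps $f\mapsto(\eps F^{j-1}Y)\circ(Ef)$ identify all the spaces $\Hom(E^{b-j}F^{[b]},F^jY)$, $0\le j\le b$, with $V$. If $f$ corresponds to $v$, then $\bar\tau_i\circ f$ corresponds to $\pm v\tau_{j-i}$, and $f\circ\tau_i$ corresponds to $v\tau_{j+i}$. So $f$ lands in $F^{[j]}Y$ exactly when $v\in I_j$. Next, $f$ vanishes on the summand $E^{[b-j]}F^{[b]}$ exactly when $f\circ\omega_{b-j}=0$. By Lemma~\ref{free}, this means that $v\in J_j$. Thus $G_{j,b}=K_j$, and $\delta$ is induced by the identity of $V$, as claimed.

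In particular, $G$ is a double complex. Its total differential is $f\mapsto\delta f-(-1)^{b-j}f\circ\partial$. The terms with $b\geq1$ form an acyclic subcomplex of $\operatorname{Tot}G$, with quotient $G_{0,0}=\Hom(1_{-k},Y)$. The quotient map has the section
\[
s:g\mapsto(F^{[b]}g)_{b\ge0}\in\bigoplus_bG_{b,b}.
\]
This is a chain map, because $\delta(F^{[b]}g)=(F^{[b-1]}g)\circ\partial$. Hence $s$ is a quasi-isomorphism.

Finally, let $\phi:=(\iota^*)^{k+j}:G_{j,b}\to\tilde G_{j,b}$. The definitions give $\partial\circ\phi(f)=\phi(\delta f)$, so $\phi$ is a map of double complexes. It is a quasi-isomorphism for each fixed $j$, by Corollary~\ref{thick}. It is therefore a quasi-isomorphism of total complexes. Since $\phi(s(g))=\Theta_kg$, the lemma follows.
\end{proof}

\begin{lemma}\label{cons}
Let $k\le0$, and let $Y$ be a bounded complex of 1-morphisms with target $-k$. If $\Theta_kY\simeq0$, then $Y\simeq0$.
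\end{lemma}

\begin{proof}
Theorem~\ref{elim} and induction give $C_{-r}Y\simeq0$ for all $r\geq-k$. The terms of $C_{-r}$ are $E^{[a]}F^{[r+a]}$ for $a\geq0$. If $F^{r+1}Y\simeq0$, the terms with $a>0$ send $Y$ to contractible complexes. Then $F^{[r]}Y\simeq0$, and so $F^rY\simeq0$. As $F^rY=0$ for large $r$, descending induction gives $F^{-k}Y\simeq0$. Now apply Corollary~\ref{faithful}.
\end{proof}

The even 2-morphisms of degree $0$ in $\fA$ form an ordinary 2-category. Let $\fK$ be the 2-category obtained from it by passing to bounded homotopy categories.

\begin{theorem}\label{invertible}
For every $k\in\Z$, the 1-morphism $\Theta_k$ of $\fK$ is invertible.
\end{theorem}

\begin{proof}
By the zigzag relations and Theorem~\ref{second}, each of $E$ and $F$ has a shift of the other as a left dual. Left duals pass to shifts, composites, sums and summands. They also pass to bounded complexes, by dualizing term by term; cf.\ \cite[Sec.~4.1.4]{CR}. So $\Theta_k$ has a left dual $\Psi$ in $\fK$, with counit $\ev:\Psi\Theta_k\to1_{-k}$ and unit $\coev:1_k\to\Theta_k\Psi$.

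Suppose that $k\geq0$. Under the adjunction, $\Theta_kg$ corresponds to $g\circ\ev$. The even degree $0$ part of Lemma~\ref{ff} therefore says that $\ev$ induces bijections
\[
\Hom_{\fK}(1_{-k},Y[i])\to\Hom_{\fK}(\Psi\Theta_k,Y[i])
\]
for all 1-morphisms $Y$ of $\fA$ and all $i\in\Z$. As the cone of $\ev$ is bounded, it is contractible. So $\ev$ is an isomorphism. The identity $(\Theta_k\ev)\circ(\coev\,\Theta_k)=1$ now shows that the cone $Z$ of $\coev$ satisfies $Z\Theta_k\simeq0$.

The anti-equivalence $\rho$ sends $E^{[k+b]}F^{[b]}1_{-k}$ to $E^{[b]}F^{[k+b]}1_k$, and it fixes $\eps$. Hence $\rho(\Theta_k)$ is $\Theta_{-k}$, up to shifts of internal and cohomological degree. Therefore $\Theta_{-k}\,\rho(Z)\simeq0$. Lemma~\ref{cons} gives $\rho(Z)\simeq0$, so $Z\simeq0$. Thus $\Theta_k$ is invertible for $k\geq0$. Applying $\rho$ once more shows that $\Theta_{-k}$ is invertible too.
\end{proof}

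We can now prove the theorem stated in the introduction. The complex $\Theta_k$ acts on a bounded complex in $\cV_{-k}$ by forming the total complex, which is bounded by integrability.

\begin{theorem}\label{main}
For every integrable graded Karoubian 2-representation $\cV$ of $\UU(\fsl_2)$ and every $k\in\Z$, the superfunctor $\Theta_k:K^b(\cV_{-k})\to K^b(\cV_k)$ is a graded superequivalence.
\end{theorem}

\begin{proof}
Let $\cV^L_\lambda$ be the full subcategory of objects of $\cV_\lambda$ that are killed by every word in $E$ and $F$ with target outside $[-L,L]$. These subcategories form a Karoubian 2-representation $\cV^L$, on which $\fA_L$ acts. Bounded complexes in $\fA_L$ then act on $K^b(\cV^L)$, compatibly with composition and with homotopy equivalences. By Theorem~\ref{invertible}, $\Theta_k:K^b(\cV^L_{-k})\to K^b(\cV^L_k)$ is a graded superequivalence for each $L$.

It remains to see that each $M\in\cV_\lambda$ lies in $\cV_\lambda^L$ for large $L$. By the inversion relation, each of $EF$ and $FE$ is a summand of a sum of shifts of the other and of the identity. So every word $P$ is a summand of a sum of shifts of words $F^bE^a$, and also of a sum of shifts of words $E^aF^b$. If $E^nM=F^nM=0$, it follows that $PM=0$ unless the target of $P$ lies between $\lambda-2n$ and $\lambda+2n$.

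Thus $K^b(\cV_{\pm k})$ is the increasing union of the full subcategories $K^b(\cV^L_{\pm k})$. Hence $\Theta_k$ is fully faithful, and every object of $K^b(\cV_k)$ is isomorphic to one in its image by an even isomorphism of degree $0$.
\end{proof}

\end{document}
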